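\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Co}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\PPrim}{\operatorname{\P-Prim}}

\title{A short proof of the orbit method for Poisson orders}
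\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Poisson order over a complex affine Poisson algebra $Z$.
Launois and Topley proved that the annihilators of simple Poisson
$A$-modules form a space homeomorphic to the space of symplectic cores of
$\Prim(A)$, provided that $\Spec(Z)$ is smooth and has locally closed
symplectic leaves. We give a short and elementary proof, which needs neither
proviso. Simple Poisson modules are found as subquotients of the linear dual
of $A$, and a dense core in the support of such a module is found by
inverting countably many Wronskian determinants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The orbit method and Poisson orders}
The orbit method seeks to label the annihilators of irreducible
representations by symplectic leaves. Its algebraic prototype is Dixmier's
bijection between the coadjoint orbits of a complex solvable algebraic Lie
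algebra $\g$ and the primitive ideals of $U(\g)$ \cite[Chapter~6]{Di}.
Launois and Topley \cite{LT} established a correspondence of this kind for the
Poisson orders of Brown and Gordon \cite{BG}. The purpose of this article is to
derive their theorem directly from the definitions.

A Poisson order is an algebra $A$, finite over a central Poisson algebra $Z$,
to which the Hamiltonian derivations of $Z$ have been extended. A Poisson
$A$-module is an $A$-module on which these derivations also act. The axioms are
listed in \S\ref{S:defs}. They include the Jacobi identity for the bracket
$Z\times A\to A$, which is used tacitly in \cite{LT} and without which the
theorem is false; see \S\ref{S:jacobi}.

\subsection{Symplectic cores and simple Poisson modules}
For an ideal $I$ of $A$, let $\P(I)$ be the largest ideal inside $I$ that the
Hamiltonian derivations preserve. The fibres of the map $I\mapsto\P(I)$ on the
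primitive spectrum $\Prim(A)$ are the \emph{symplectic cores}. They are the
points of a quotient space $\Prim_\Co(A)$ of $\Prim(A)$. The image of the same
map is the set $\PPrim(A)$ of \emph{Poisson primitive ideals}. The
\emph{support} of a Poisson $A$-module $M$ is
\[
\V(M):=\{I\in\Prim(A)\mid \Ann_A(M)\subseteq I\}.
\]
All sets of prime ideals carry the Jacobson topology.

\begin{MainTheorem}
Let $Z$ be a finitely generated Poisson $\C$-algebra and let $A$ be a Poisson
order over $Z$.
\begin{enumerate}
\item[(a)] The annihilators of the simple Poisson $A$-modules are exactly the
Poisson primitive ideals.
\item[(b)] If $M$ is a simple Poisson $A$-module, then exactly one symplectic
core is dense in $\V(M)$.
\item[(c)] The map taking $\Ann_A(M)$ to this core is a homeomorphism from the
space of annihilators of simple Poisson $A$-modules onto $\Prim_\Co(A)$.
\end{enumerate}
\end{MainTheorem}

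The First Theorem of \cite{LT} consists of (b) and (c), under the additional
hypotheses that $\Spec(Z)$ is smooth and that its symplectic leaves are Zariski
locally closed. That smoothness should be unnecessary was predicted in
\cite[\S1.7]{LT}. When the leaves are locally closed they coincide with the
cores of $\Prim(Z)$ \cite[Proposition~3.6]{BG}, so the case $A=Z$ has the
following consequence.

\begin{Corollary*}
Let $X$ be a complex affine Poisson variety, possibly singular, whose
symplectic leaves are Zariski locally closed. Then the leaves are in natural
bijection with the annihilators of simple Poisson $\C[X]$-modules.
\end{Corollary*}

\subsection{The method}
There are two things to do: to produce a simple Poisson module from a primitive
ideal, and to produce sufficiently many primitive ideals from a simple Poisson
module.

For the first, Launois and Topley construct an enveloping algebra $A^e$, prove
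a PBW theorem for it, and deduce from a theorem of Bass that it is free over
$A$. This is where they need smoothness. We observe instead that the linear
dual $A^*$ is a Poisson module containing every simple $A$-module, and we take
a subquotient.

For the second, they localise Poisson modules to show that the annihilator is
Poisson rational, and they lift the implication ``rational $\Rightarrow$
primitive'' of \cite{BLLM} from $Z$ to $A$. To obtain a dense core they then
use the hypothesis on the leaves, and transfer the Poisson Dixmier--M{\oe}glin
equivalence from $Z$ to $A$. We replace these steps with a single argument.
Schur's lemma, applied to one submodule of $M^n$, shows that certain Wronskian
determinants are non-zero. Any primitive ideal in $\V(M)$ which avoids these
countably many elements lies in the required core, and such ideals are dense.

Beyond basic ring theory we use only three textbook facts, collected with their
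proofs in Lemma~\ref{L:classical}. No result of \cite{LT}, \cite{BG} or
\cite{BLLM} enters the proof of the Main Theorem.

\subsection{Plan of the article}
Section~\ref{S:prelims} contains the definitions and the preparatory lemmas.
The two steps above are carried out in \S\ref{S:dual} and \S\ref{S:wronskian}.
In Section~\ref{S:proof} we deduce the Main Theorem, and then determine what
survives when the Jacobi identity is dropped.

\subsection{Related results and sources}
The only earlier proof of the theorem known to us is that of \cite{LT}. For
$A=Z$ the comparison in (a) goes back to Oh and to Oh--Park--Shin; the history
is recounted in \cite[\S1.5]{LT}. Also for $A=Z$, Goodearl showed that
$\PPrim(Z)$ is a topological quotient of $\Prim(Z)$ when the Poisson
Dixmier--M{\oe}glin equivalence holds \cite[Theorem~1.5]{Go}, and Luo, Wang and
Wu removed that assumption \cite{LWW}. Those two results do not involve Poisson
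modules. Our final topological step is essentially Goodearl's argument.

We keep three ideas from \cite[\S\S4--5]{LT}: enlarging a simple $A$-module to
a simple Poisson module, studying a simple Poisson module through a maximal
annihilator, and inverting countably many central elements. The last is the
countable separation method, familiar from work of Dixmier and Irving on
primitive ideals (see \cite{Pe} for recent work), and used for Poisson algebras
in \cite[Theorem~3.2]{BLLM}. Our module $A^*$ is dual to the analogue for $A$
of the right module by which Huebschmann describes Poisson homology \cite{Hu}.
Lemma~\ref{L:wronskian} is a variant of the Wronskian criterion of differential
algebra \cite[Chapter~II, \S1]{Ko}, proved in the manner of Jacobson's density
theorem. We bypass, and do not reprove, the PBW theorem of \cite{LT} and its
results on locally closed and weakly locally closed ideals.

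\section{Preliminaries}
\label{S:prelims}

\subsection{Conventions}
Algebras are unital and defined over $\C$, modules are left modules, and ideals
are two-sided unless we say otherwise. Finite sets count as countable. In a
space of prime ideals, the closure of a subset $T$ consists of those members of
the space which contain $\bigcap_{J\in T}J$. An empty intersection of ideals is
the whole ring.

\subsection{Poisson orders, ideals and modules}
\label{S:defs}
Throughout, $Z$ is a finitely generated commutative algebra with a Poisson
bracket. Let $A$ be a $Z$-algebra which is finitely generated as a $Z$-module.
The map $Z\to A$ has central image, and need not be injective. Note that $A$ is
noetherian and has countable dimension. We call $A$ a \emph{Poisson order} when
it is equipped with a linear map $H\colon Z\to\Der_\C(A)$, written
$H(x)a=\{x,a\}$, such that for all $x,y\in Z$ and $a\in A$,
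\begin{enumerate}
\item[(O1)] $\{x,y1_A\}=\{x,y\}1_A$;
\item[(O2)] $\{xy,a\}=x\{y,a\}+y\{x,a\}$;
\item[(O3)] $H(\{x,y\})=[H(x),H(y)]$.
\end{enumerate}
A \emph{Poisson $A$-module} is an $A$-module $M$ with a linear map
$\nabla\colon Z\to\End_\C(M)$ such that, as operators on $M$,
\begin{enumerate}
\item[(M1)] $\nabla(xy)=x\nabla(y)+y\nabla(x)$;
\item[(M2)] $[\nabla(x),a]=\{x,a\}$;
\item[(M3)] $\nabla(\{x,y\})=[\nabla(x),\nabla(y)]$.
\end{enumerate}
A \emph{Poisson submodule} is a subspace stable under $A$ and $\nabla(Z)$, and
$M$ is \emph{simple} if it has exactly two Poisson submodules.

An ideal of $A$ is \emph{Poisson} if it is stable under $H(Z)$. By (M2), the
annihilator of a Poisson module is a Poisson ideal. Let $\Theta$ be the set of
\emph{words} $H(x_1)\cdots H(x_p)$, with $p\geq0$ and $x_i\in Z$. By the
Leibniz rule, the largest Poisson ideal contained in an ideal $I$ is
\[
\P(I)=\{a\in A\mid \theta(a)\in I\text{ for all }\theta\in\Theta\}.
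\]
If $P$ is a Poisson ideal then $A/P$ is a Poisson order over $Z$, and
$\P(I/P)=\P(I)/P$ for every ideal $I\supseteq P$.

\subsection{Three classical facts}
Part (i) below is Dixmier's form of Schur's lemma, and part (iii) is a case of
\cite[3.3.2]{Di}.

\begin{Lemma}
\label{L:classical}
The following hold.
\begin{enumerate}
\item[(i)] Every endomorphism of a simple module over an algebra of countable
dimension is a scalar.
\item[(ii)] If $A$ is prime, then its centre $R$ is a domain and every non-zero
ideal of $A$ contains a non-zero element of $R$.
\item[(iii)] If $Q$ is a prime ideal of $A$, then so is $\P(Q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The module is cyclic, so it has countable dimension. The division algebra
of endomorphisms embeds in it linearly, by evaluation at a non-zero vector. A
non-scalar endomorphism $\varphi$ would be transcendental over $\C$, and would
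give uncountably many linearly independent endomorphisms
$(\varphi-\lambda)^{-1}$, $\lambda\in\C$.

(ii) Non-zero central elements of a prime ring are regular. So $R$ has a
fraction field $F$, and $A$ embeds in $A\otimes_RF$. The latter is a prime
finite dimensional $F$-algebra, hence simple. If $J\neq0$ is an ideal of $A$ it
follows that $1=ar^{-1}$ for some $a\in J$ and $0\neq r\in R$, and so $r\in J$.

(iii) Let $a,b\notin\P(Q)$, and let $p$ and $q$ be the least lengths of words
taking $a$ and $b$, respectively, outside $Q$. By (O3) and minimality,
$H(x_1)\cdots H(x_p)a$ is symmetric in the $x_i$ modulo $Q$. By polarisation,
$H(x)^pa\notin Q$ for some $x\in Z$. Similarly $H(y)^qb\notin Q$ for some
$y\in Z$. For all but finitely many $t\in\C$, the derivation $D=H(x+ty)$
satisfies both $D^pa\notin Q$ and $D^qb\notin Q$. Fix such a $t$, and choose
$c\in A$ with $(D^pa)c(D^qb)\notin Q$. By minimality of $p$ and $q$,
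\[
D^{p+q}(acb)\equiv\binom{p+q}{p}(D^pa)\,c\,(D^qb)\not\equiv0\pmod Q.
\]
Thus $acb\notin\P(Q)$.
\end{proof}

\subsection{The annihilator of a simple Poisson module}

\begin{Lemma}
\label{L:ann}
Let $M$ be a simple Poisson $A$-module. Then $\Ann_A(M)=\P(\Ann_A(N))$ for
every non-zero $A$-submodule $N$ of $M$. Moreover, $\Ann_A(M)$ is prime.
\end{Lemma}

\begin{proof}
Put $P=\P(\Ann_A(N))$. Since $\Ann_A(M)$ is a Poisson ideal which kills $N$, it
lies in $P$. Conversely, the $A$-submodule $\{m\in M\mid Pm=0\}$ is stable
under $\nabla(Z)$, because
\[
a\nabla(x)m=\nabla(x)am-\{x,a\}m.
\]
It contains $N$, so it is the whole of $M$.

As $A$ is noetherian, we may choose $N\neq 0$ so that $Q=\Ann_A(N)$ is maximal.
If $J,J'$ are ideals with $JJ'\subseteq Q$ and $J'\not\subseteq Q$, then $J+Q$
kills the non-zero submodule $J'N$, so $J\subseteq Q$. Hence $Q$ is prime, and
so is $\Ann_A(M)=\P(Q)$ by Lemma~\ref{L:classical}(iii).
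\end{proof}

\section{Primitive ideals vs.\ simple Poisson modules}

\subsection{Every primitive ideal gives a simple Poisson module}
\label{S:dual}

\begin{Lemma}
\label{L:dual}
The space $A^*=\Hom_\C(A,\C)$ is a Poisson $A$-module, with
\[
(af)(b):=f(ba),\qquad (\nabla(x)f)(b):=-f(\{x,b\})
\]
for $a,b\in A$, $x\in Z$ and $f\in A^*$.
\end{Lemma}

\begin{proof}
The first formula is the usual $A$-module structure. By (O3), $H$ is a
representation of the Lie algebra $Z$, and $\nabla$ is its dual, so (M3) holds.
For (M2) we compute
\[
([\nabla(x),a]f)(b)=f(\{x,ba\}-\{x,b\}a)=f(b\{x,a\})=(\{x,a\}f)(b).
\]
For (M1) we use (O1), the identity $\{x,y\}+\{y,x\}=0$, and (O2):
\begin{align*}
(x\nabla(y)f+y\nabla(x)f)(b)&=-f(\{y,bx\}+\{x,by\})\\
&=-f(\{y,b\}x+\{x,b\}y)=(\nabla(xy)f)(b).\qedhere
\end{align*}
\end{proof}

\begin{Theorem}
\label{T:existence}
For each $I\in\Prim(A)$, some simple Poisson $A$-module has annihilator
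$\P(I)$.
\end{Theorem}

\begin{proof}
Write $I=\Ann_A(A/L)$ with $L$ a maximal left ideal, and choose
$0\neq f\in A^*$ vanishing on $L$. Then $Lf=0$. By Zorn's lemma, the Poisson
submodule of $A^*$ generated by $f$ has a simple Poisson quotient $M$. The
image $m$ of $f$ in $M$ is non-zero and is killed by $L$, so $Am\cong A/L$.
Lemma~\ref{L:ann} with $N=Am$ gives $\Ann_A(M)=\P(I)$.
\end{proof}

\subsection{Every simple Poisson module gives a dense core}
\label{S:wronskian}
The centre $R$ of $A$ is stable under every derivation of $A$, and hence under
$\Theta$.

\begin{Lemma}
\label{L:wronskian}
Suppose that $A$ has a simple Poisson module $M$ with $\Ann_A(M)=0$. If
$v_1,\dots,v_n\in R$ are linearly independent over $\C$, then there exist
$\theta_1,\dots,\theta_n\in\Theta$ such that $\det(\theta_i(v_j))\neq0$.
\end{Lemma}

\begin{proof}
Consider
\[
N:=\Big\{(m_1,\dots,m_n)\in M^n\ \Big|\ \sum_j\theta(v_j)m_j=0
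\text{ for all }\theta\in\Theta\Big\}.
\]
This is stable under $A$ because the $\theta(v_j)$ are central, and under
$\nabla(Z)$ because
\[
\sum_j\theta(v_j)\nabla(x)m_j
=\nabla(x)\sum_j\theta(v_j)m_j-\sum_j(H(x)\theta)(v_j)m_j.
\]
So $N$ is a submodule of $M^n$ over the subalgebra of $\End_\C(M)$ generated by
$A$ and $\nabla(Z)$. That algebra has countable dimension, and $M$ is a simple
module over it.

We claim that $N=0$. Otherwise $N$ contains a copy of $M$, since $M^n$ is
semisimple. By Lemma~\ref{L:classical}(i), this copy is the image of
$m\mapsto(\lambda_1m,\dots,\lambda_nm)$ for some $\lambda_j\in\C$, not all
zero. Taking $\theta=\mathrm{id}$, we find that the non-zero element
$\sum_j\lambda_jv_j$ kills $M$. This is a contradiction.

By Lemma~\ref{L:ann} the ring $A$ is prime, so $R$ has a fraction field $F$. If
all the determinants vanish, then the rows $(\theta(v_1),\dots,\theta(v_n))$,
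$\theta\in\Theta$, do not span $F^n$. After clearing denominators we obtain
$r_1,\dots,r_n\in R$, not all zero, with $\sum_j\theta(v_j)r_j=0$ for all
$\theta$. Then $(r_1m,\dots,r_nm)\in N=0$ for every $m\in M$, which again
contradicts $\Ann_A(M)=0$.
\end{proof}

\begin{Theorem}
\label{T:density}
If $P$ is the annihilator of a simple Poisson $A$-module, then
\begin{equation}
\label{e:density}
P=\bigcap\{I\in\Prim(A)\mid\P(I)=P\}.
\end{equation}
In particular, since $P\neq A$, the ideal $P$ is Poisson primitive.
\end{Theorem}

\begin{proof}
Passing to $A/P$, we may assume that $P=0$. Then $A$ is prime by
Lemma~\ref{L:ann}. Choose a $\C$-basis $v_1,v_2,\dots$ of its centre $R$, finite
or infinite. For each initial segment $v_1,\dots,v_n$, Lemma~\ref{L:wronskian}
provides an $n\times n$ matrix $W_n=(\theta_i(v_j))$ over $R$ with determinant
$w_n\neq0$. The words $\theta_i$ may depend on $n$.

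\emph{Every non-zero Poisson ideal $J$ contains some $w_n$.} Indeed, by
Lemma~\ref{L:classical}(ii) it contains an element $v=\sum_{j=1}^n\lambda_jv_j$
with $0\neq\lambda=(\lambda_j)\in\C^n$. The entries $\theta_i(v)$ of the column
$W_n\lambda$ lie in $J$. Multiplying by the adjugate of $W_n$, we see that
$w_n\lambda_j\in J$ for all $j$, so $w_n\in J$.

Suppose now that the right hand side of \eqref{e:density} is non-zero. By
Lemma~\ref{L:classical}(ii) it contains some $0\neq z\in R$. The central
localisation
\[
B:=A[z^{-1},w_1^{-1},w_2^{-1},\dots]
\]
is non-zero and has countable dimension. Let $S$ be a simple $B$-module. By
Lemma~\ref{L:classical}(i), the central units $z,w_1,w_2,\dots$ act on $S$ by
non-zero scalars. Hence every $A$-submodule of $S$ is a $B$-submodule, and
$I:=\Ann_A(S)$ is a primitive ideal of $A$. It contains no $w_n$, so $\P(I)=0$
by the previous paragraph. But $z\notin I$, contrary to the choice of $z$.
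\end{proof}

\begin{Remark}
Although we do not need it, the Poisson rationality of $P$
\cite[Second Theorem~(b)]{LT} follows from the case $n=2$ of
Lemma~\ref{L:wronskian}. Assume again that $P=0$, so that the centre of the ring
of fractions of $A$ is $F$. If $v_1/v_2\in F$ is killed by $H(Z)$, then
$\theta(v_1)=(v_1/v_2)\theta(v_2)$ for all $\theta\in\Theta$. All the
determinants therefore vanish, and $v_1/v_2\in\C$.
\end{Remark}

\section{Proof of the Main Theorem and the role of the Jacobi identity}
\label{S:proof}

\subsection{The bijection}
Part (a) follows from Theorems~\ref{T:existence} and \ref{T:density}.
Consequently \eqref{e:density} holds for every $P\in\PPrim(A)$.

Write $\pi\colon\Prim(A)\to\PPrim(A)$ for the surjection $I\mapsto\P(I)$. By the
definition of symplectic cores, $P\mapsto\pi^{-1}(P)$ is a bijection from
$\PPrim(A)$ to $\Prim_\Co(A)$. By \eqref{e:density},
\[
\overline{\pi^{-1}(P)}=\{I\in\Prim(A)\mid P\subseteq I\},
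\]
and $P$ is recovered from this closure as the intersection of its members. So
distinct cores have distinct closures. If $M$ is a simple Poisson module, then
$\pi^{-1}(\Ann_A(M))$ has closure $\V(M)$, and no other core does. This proves
(b), and shows that the map in (c) is the bijection $P\mapsto\pi^{-1}(P)$.

\subsection{The two topologies agree}
Let $T\subseteq\PPrim(A)$ and put $J=\bigcap_{P\in T}P$. By \eqref{e:density},
$J$ is also the intersection of the members of $\pi^{-1}(T)$. Since $J$ is a
Poisson ideal, a primitive ideal $I$ contains $J$ if and only if $\P(I)$ does.
Therefore
\[
\overline{\pi^{-1}(T)}=\pi^{-1}(\overline{T}).
\]
As $\pi$ is surjective, $T$ is closed if and only if $\pi^{-1}(T)$ is closed.
The latter condition says precisely that the image of $T$ in $\Prim_\Co(A)$ is
closed in the quotient topology. This proves (c), and completes the proof of
the Main Theorem. \qed

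\subsection{Orders without the Jacobi identity}
\label{S:jacobi}
Axiom (O3) is absent from the list in \cite[\S2.2]{LT}. It is, however,
equivalent to the assertion in \cite[\S2.3]{LT} that $A$ is a Poisson module
over itself with $\nabla=H$, and the proof given there relies on that
assertion. So that both readings of the definition are covered, we describe
exactly what happens when only (O1) and (O2) are assumed.

Let $K$ be the smallest Poisson ideal containing all the elements
\[
\{\{x,y\},a\}-\{x,\{y,a\}\}+\{y,\{x,a\}\}\qquad(x,y\in Z,\ a\in A).
\]
By (M2), (M3) and the Jacobi identity for operators, $K$ kills every Poisson
$A$-module. Hence $A$ has the same Poisson modules as $A/K$, which does satisfy
(O3). Moreover $\Prim(A/K)$ is a closed subset of $\Prim(A)$ and a union of
symplectic cores, so $\Prim_\Co(A/K)$ is a closed subspace of $\Prim_\Co(A)$.
Applying the Main Theorem to $A/K$, we conclude that (b) still holds for $A$,
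and that the map in (c) is a homeomorphism onto this closed subspace. Thus (c)
holds if and only if $K$ lies in every primitive ideal of $A$.

This condition can fail even under the geometric hypotheses of \cite{LT}. Let
$Z=\C[x,y]$ with the zero bracket, so that $\Spec(Z)$ is smooth and its leaves
are points. Let $A=\Mat_2(Z)$, with matrix units $e_{ij}$, and set
\[
H(z)=\frac{\partial z}{\partial x}\ad(e_{12})
+\frac{\partial z}{\partial y}\ad(e_{21}).
\]
Then (O1) and (O2) hold, but $K$ contains $[H(x),H(y)]e_{12}=2e_{12}$, and so
$K=A$. There are no simple Poisson $A$-modules, whereas $\Prim_\Co(A)$ is not
empty.

\begin{thebibliography}{BLLM}

\bibitem[BLLM]{BLLM} J.~Bell, S.~Launois, O.~Le\'on S\'anchez and R.~Moosa,
\emph{Poisson algebras via model theory and differential-algebraic geometry},
J. Eur. Math. Soc. \textbf{19} (2017), 2019--2049.

\bibitem[BG]{BG} K.~A.~Brown and I.~Gordon,
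\emph{Poisson orders, symplectic reflection algebras and representation
theory}, J. Reine Angew. Math. \textbf{559} (2003), 193--216.

\bibitem[Di]{Di} J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in
Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[Go]{Go} K.~R.~Goodearl,
\emph{A Dixmier--Moeglin equivalence for Poisson algebras with torus actions},
arXiv:math/0512514.

\bibitem[Hu]{Hu} J.~Huebschmann, \emph{Poisson cohomology and quantization},
J. Reine Angew. Math. \textbf{408} (1990), 57--113.

\bibitem[Ko]{Ko} E.~R.~Kolchin, \emph{Differential algebra and algebraic
groups}, Academic Press, 1973.

\bibitem[LT]{LT} S.~Launois and L.~Topley,
\emph{The orbit method for Poisson orders}, arXiv:1711.05542. All references
are to the arXiv text.

\bibitem[LWW]{LWW} J.~Luo, X.~Wang and Q.-S.~Wu,
\emph{Poisson Dixmier--Moeglin equivalence from a topological point of view},
arXiv:1908.06542.

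\bibitem[Pe]{Pe} A.~Petukhov,
\emph{Countable separation property for associative algebras},
arXiv:2510.25455.

\end{thebibliography}

\end{document}
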